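\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{amsmath,amssymb}

\newcommand{\Subject}[1]{\subparagraph{#1.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Eve}{\mathrm{Eve}}
\newcommand{\Adam}{\mathrm{Adam}}
\newcommand{\game}[2]{\mathcal{G}(#1,#2)}

\title{Good for Games Automata:\newline An Elementary Proof of Equivalence}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{An Elementary Proof of Equivalence}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Automata over infinite objects}
\keywords{Good for games, history-determinism, alternation, finite-duration games}
\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
An automaton is good for games if it can stand in for its language as the winning condition of any game. Boker and Lehtinen proved that five formalizations of this idea coincide for alternating automata with $\omega$-regular acceptance conditions. The difficult direction of their proof uses normal forms for transition conditions and the B\"uchi--Landweber theorem. Through the latter it depends on alternation removal, determinization, and the solution of infinite-duration games.

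We give a short proof of the full theorem that uses none of these. We stop the letter game at the first repetition of a suitable kind, and solve the resulting finite game by backward induction. One lemma about stacks shows that the winner can go on winning forever. The only theorem we import is Ramsey's theorem for triangles.
\end{abstract}

\section{Introduction}

A game whose winning condition is given by a deterministic automaton can be solved on its product with that automaton. If the automaton has choices to make, the product may have the wrong winner, since the choices are made before the rest of the play is known. The automata that avoid this problem have been described in several ways. Kupferman, Safra and Vardi ran them on trees~\cite{KSV06}. Henzinger and Piterman composed them with games, and introduced the letter game~\cite{HP06}. Colcombet defined history-determinism, and composed them with other automata~\cite{Col09,Col13}. Boker and Lehtinen formulated all five notions for alternating automata and proved them equivalent~\cite[Theorem~8]{BL19}. This theorem is our subject.

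Its difficulty lies in one implication: an automaton that composes with finite one-player games is history-deterministic. The proof in~\cite{BL19} first shows that history-determinism survives rewriting the transition conditions into normal form. It then applies the B\"uchi--Landweber theorem~\cite{BuL69} to the letter game, and turns the opponent's finite-memory strategy into a counterexample. The application requires the language of the alternating automaton to be $\omega$-regular, which is the alternation-removal theorem. The usual proof of the B\"uchi--Landweber theorem in turn combines McNaughton's determinization theorem with positional determinacy of parity games (see~\cite{Tho97}). The converse implication appeals to determinacy as well, on infinite arenas. A later version of the argument~\cite[Lemma~7]{BL21} covers quantitative automata, but takes determinacy of the letter games as a hypothesis and does not assert that finite games suffice.

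We replace this machinery by a game of bounded length. Finite plays fall into finitely many classes according to their effect on the winner. We stop the letter game once the play has the form $xyz$, with $y$, $z$ and $yz$ in one class, and award it to the winner of $xy^\omega$. One of the players wins this finite game. That player also wins the infinite one, by erasing $z$ and resuming from $xy$ whenever the game would stop. Depending on who the player is, this strategy either witnesses history-determinism or is itself a finite counterexample. The argument treats both players at once, and it works on arbitrary transition conditions and arbitrary $\omega$-regular acceptance conditions.

Several of the ideas are borrowed. The easy implications follow~\cite{HP06,Col13,BL19}, with a small change that avoids determinacy. Reading a strategy as an arena comes from~\cite{BKKS13,BL19}, and we describe the games by rounds as in~\cite{BKLS20}. Combining finite congruences with Ramsey's theorem is B\"uchi's method~\cite{Buc62}, and our congruence for alternating automata is in the spirit of game types~\cite{Rab09}. Stopping at a repetition, and erasing it from a stack, is the technique of first-cycle games~\cite{EM79,AR14}. Stopping rules for Muller games were given by McNaughton~\cite{McN00} and by Fearnley and Zimmermann~\cite{FZ10}, who justify them using known solutions of the infinite game. What we add is the rule above and a direct proof of its soundness (Lemma~\ref{lem:fold}). We have not seen this lemma elsewhere, though it is akin to the semigroup arguments used for determinization~\cite{Tho81,Col11,Boj20}.

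\section{Preliminaries}

\Subject{Automata}
We fix an \emph{alternating automaton} $\A=(\Sigma,Q,\iota,\delta,\Acc)$, with a finite alphabet $\Sigma$, a finite set of states $Q$ and an initial state $\iota$. Each \emph{transition condition} $\delta(q,a)$ is a formula built from states using $\vee$ and $\wedge$. The set $\Acc\subseteq Q^\omega$ of accepting runs is $\omega$-regular, that is, recognized by a nondeterministic B\"uchi automaton. This covers every $\omega$-regular condition on labels of states. Two players, Eve and Adam, \emph{resolve} a formula by descending to one of its atoms, with Eve choosing at disjunctions and Adam at conjunctions.

\Subject{Games and products}
An \emph{arena} is a rooted directed graph, finite or infinite, with no dead ends. Each vertex belongs to Eve or Adam and is labeled by a letter of $\Sigma$. A play starts at the root, and the owner of the current vertex chooses the next one. Strategies may depend on the whole history. As a convenience we also allow unlabeled, or \emph{silent}, vertices, provided that every play spells an infinite word. A \emph{test arena} is a finite arena with no silent vertices, all of whose vertices belong to one player.

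The \emph{product} $G\times\A$ is played on the arena $G$ together with a current state $q$, initially $\iota$. At a vertex labeled $a$, the root included, the players resolve $\delta(q,a)$ to obtain a new current state, and only then does the owner of the vertex move. The states $q_1q_2\cdots$ so obtained form the \emph{run}.\footnote{In~\cite{BL19} the initial state is left out of the run in products, and included in letter games. We leave it out throughout. For conditions on the states seen infinitely often this makes no difference.} Eve wins if the run is in $\Acc$, and Adam wins otherwise.

The \emph{model-checking game} $\game{w}{\A}$ is the product of $\A$ with a single path spelling $w\in\Sigma^\omega$. The language $L=L(\A)$ consists of the words for which Eve wins it, meaning that she has a winning strategy. On an arena $G$ alone, Eve's objective is to spell a word of $L$. We call $\A$ \emph{good for $G$} if Eve wins $G$ exactly when she wins $G\times\A$. To treat the players together, we write
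\[
L_{\Eve}=L,\qquad L_{\Adam}=\Sigma^\omega\setminus L,\qquad
\Acc_{\Eve}=\Acc,\qquad \Acc_{\Adam}=Q^\omega\setminus\Acc .
\]

\Subject{Composition}
Let $\B$ be an alternating automaton, over any alphabet, whose states $p$ carry labels $\beta(p)\in\Sigma$, and whose accepting runs are those labeled by a word of $L$. The \emph{composition} $\B\times\A$ has states $(p,q)$, starts in $(\iota_\B,\iota)$, and applies $\Acc$ to the second component. Its transition condition for $(p,q)$ and a letter $c$ is obtained from $\delta_\B(p,c)$ by replacing each atom $p'$ with a copy of $\delta(q,\beta(p'))$ in which each atom $q'$ is renamed $(p',q')$.

Trees are unranked and have no leaves. If $\B$ is a tree automaton, its atoms have the form $\Box p'$ or $\Diamond p'$. When such an atom is reached, Adam or Eve, respectively, picks the child to be read next. In the composition, $(p',q')$ inherits the modality of $p'$.

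\Subject{Congruences}
A \emph{congruence for} $W\subseteq\Delta^\omega$ is an equivalence $\equiv$ on $\Delta^+$ with finitely many classes such that, whenever $u_i\equiv v_i$ for all $i\geq0$,
\[
u_0u_1\equiv v_0v_1
\qquad\text{and}\qquad
u_0u_1u_2\cdots\in W\iff v_0v_1v_2\cdots\in W .
\]
Every $\omega$-regular language has one~\cite{Buc62}. Given a B\"uchi automaton, classify a word by the pairs of states that it connects, and the pairs that it connects through an accepting state. Runs can then be copied factor by factor. Splitting the classes by last letter again gives a congruence. We thus fix a congruence $\sim$ for $\Acc$ in which equivalent sequences end in the same state.

We use Ramsey's theorem~\cite{Ram30} in the following form: for every $k$ there is an $N$ such that every $k$-coloring of the edges of the complete graph on $N$ vertices has a monochromatic triangle.

\section{The Five Definitions}

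The definitions in this section are those of~\cite[Section~3]{BL19}.

\begin{definition}[Good for game composition]\label{def:games}
$\A$ is \emph{good for game composition} if it is good for every arena with no silent vertices.
\end{definition}

One may restrict this definition to finite arenas, to one-player arenas, or to both. We prove the theorem for each of these readings.

\begin{definition}[Compliant with the letter games]\label{def:letter}
The \emph{letter game of a player $P$} starts in $\iota$ and proceeds in rounds. In a round starting in $q$, the opponent of $P$ picks a letter $a$, and the players resolve $\delta(q,a)$ to obtain the next state. This produces a word $w$ and a run $\rho$. The opponent wins if $w\in L_P$ and $\rho\notin\Acc_P$, and otherwise $P$ wins. $\A$ is \emph{compliant with the letter games} if both players win their own letter games.
\end{definition}

\begin{definition}[History-determinism]\label{def:hd}
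A \emph{resolver} for $P$ makes the choices of $P$ in transition conditions, given only the letters read so far, including the current one, and the formulas visited so far. $\A$ is \emph{history-deterministic} if each player $P$ has a resolver that wins $\game{w}{\A}$ for all $w\in L_P$.
\end{definition}

\begin{definition}[Good for automata composition]\label{def:automata}
$\A$ is \emph{good for automata composition} if $L(\B\times\A)=L(\B)$ for every $\B$ as above.
\end{definition}

We prove the theorem both with and without tree automata among these $\B$.

\begin{definition}[Good for trees]\label{def:trees}
$\A$ is \emph{good for trees} if the following hold for every $\Sigma$-labeled tree $t$. When Adam owns all nodes, Eve wins $t\times\A$ exactly if every branch of $t$ is in $L$. When Eve owns all nodes, she wins $t\times\A$ exactly if some branch is in $L$.
\end{definition}

\section{Equivalence of the Definitions}

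\begin{theorem}[Boker and Lehtinen~\cite{BL19}]\label{thm:main}
For an alternating automaton with any $\omega$-regular acceptance condition, Definitions~\ref{def:games}--\ref{def:trees} are equivalent.
\end{theorem}

\begin{proof}\
\begin{itemize}
\item Lemma~\ref{lem:hd}: Def.~\ref{def:letter} $\Leftrightarrow$ Def.~\ref{def:hd}.
\item Lemma~\ref{lem:compose}: Def.~\ref{def:letter} $\Rightarrow$ good for all arenas.
\item Lemma~\ref{lem:between}: Good for all arenas $\Rightarrow$ each of Defs.~\ref{def:games}, \ref{def:automata}, \ref{def:trees} $\Rightarrow$ good for all test arenas.
\item Lemma~\ref{lem:test}: Good for all test arenas $\Rightarrow$ Def.~\ref{def:letter}.\qedhere
\end{itemize}
\end{proof}

\Subject{From the letter games to composition}
The first three lemmas do little more than compare the definitions.

\begin{lemma}\label{lem:hd}
$\A$ is compliant with the letter games exactly when it is history-deterministic.
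\end{lemma}

\begin{proof}
Resolvers for $P$ are the same as strategies of $P$ in the letter game of $P$. The plays of this game that spell $w$ are the plays of $\game{w}{\A}$. So both definitions ask for a resolver under which every play with a word in $L_P$ has a run in $\Acc_P$.
\end{proof}

\begin{lemma}\label{lem:compose}
If $\A$ is compliant with the letter games, then it is good for every arena $G$.
\end{lemma}

\begin{proof}
Let $\tau_P$ win the letter game of $P$. If Eve wins $G$, she plays $G\times\A$ by moving according to her winning strategy and resolving disjunctions by $\tau_{\Eve}$. The word is in $L$, so the run is accepting.

If Eve wins $G\times\A$, she plays $G$ by simulating the product. She follows her winning strategy, takes Adam's moves in $G$ from the real play, and lets $\tau_{\Adam}$ resolve the conjunctions. The run is accepting and agrees with $\tau_{\Adam}$, so the word is in $L$.
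\end{proof}

\begin{lemma}\label{lem:between}
Each of Definitions~\ref{def:games}, \ref{def:automata} and~\ref{def:trees} holds if $\A$ is good for all arenas, and implies that $\A$ is good for all test arenas.
\end{lemma}

\begin{proof}
For Definition~\ref{def:games} this is immediate, in each of its readings. Definition~\ref{def:trees} says that $\A$ is good for the one-player arenas that are trees. A test arena $G$ unfolds into such a tree, and unfolding affects neither $G$ nor $G\times\A$.

For Definition~\ref{def:automata}, let $t$ be a word or tree read by $\B$. View its model-checking game $\game{t}{\B}$ as an arena in which positions at an atom with state $p'$ are labeled $\beta(p')$, and the others are silent. Then $\game{t}{\B\times\A}$ and $\game{t}{\B}\times\A$ are the same game. In both, the players resolve a transition condition of $\B$ to some $p'$, then resolve $\delta(q,\beta(p'))$, and then advance in $t$. Hence the definition says that $\A$ is good for all the arenas $\game{t}{\B}$.

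Given a test arena $G$, let $\B$ have a single letter $c$. Its states are the vertices of $G$, with their labels, and a fresh initial state that leads to the root. The transition condition of a vertex is the disjunction of its successors if Eve owns it, and their conjunction if Adam does. Up to unfolding, $\game{c^\omega}{\B}$ is $G$ with each move split into consecutive choices of the same player. So $\A$ is good for $G$.
\end{proof}

\Subject{From test arenas to the letter games}
To stop a letter game we need to classify its finite plays. We have $\sim$ for the runs, and we now derive from it a congruence for the words.

\begin{lemma}\label{lem:congruence}
There is a congruence $\approx$ for $L$.
\end{lemma}

\begin{proof}
Playing on a word $u\in\Sigma^+$ from a state produces a finite run, whose $\sim$-class we call the \emph{outcome}. Put $u\approx v$ if, from each state, Eve can force the outcome into the same sets on $u$ as on $v$. This equivalence has finitely many classes.

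Let $u_i\approx v_i$ for all $i$, and let $\sigma$ be a strategy of Eve on $u_0u_1\cdots$ from some state. She can play on $v_0v_1\cdots$ from that state while building a play of $\sigma$ with the same outcome on every block. Indeed, before block $i$ the two plays are in the same state. Let $X$ be the set of outcomes of the continuations on $u_i$ that $\sigma$ allows. Since she can force $X$ on $u_i$, she can force it on $v_i$. She does so, and extends the play of $\sigma$ by a continuation with the outcome obtained.

Recall that $\sim$ is a congruence for $\Acc$. Taking two blocks, whatever Eve can force on $u_0u_1$ she can force on $v_0v_1$. Taking all blocks, $u_0u_1\cdots\in L$ implies $v_0v_1\cdots\in L$. The converses hold by symmetry.
\end{proof}

The next lemma is the heart of the proof, and it concerns words only. Let $\equiv$ be a congruence for some $W\subseteq\Delta^\omega$, where $\Delta$ is finite. A \emph{fold} is a triple $(x,y,z)$ with $x\in\Delta^*$, $y,z\in\Delta^+$ and
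\[
y\equiv z\equiv yz .
\]
We write stacks with the top on the right. The fold \emph{applies} to the stack $xyz$, and turns it into $xy$.

\begin{lemma}[Folding]\label{lem:fold}
Push the letters of $w\in\Delta^\omega$ one by one onto an initially empty stack, applying at most one fold after each push. If the height of the stack is bounded, then some fold $(x,y,z)$ that is applied satisfies $w\in W\iff xy^\omega\in W$.
\end{lemma}

\begin{proof}
As the height is bounded, folds are applied infinitely often, and only finitely many different ones occur. Among those applied infinitely often, choose $(x,y,z)$ with $x$ shortest. From some moment on, every fold $(x',y',z')$ that is applied has $|x'|\geq|x|$. Cut $w=uv_1v_2\cdots$ at the applications of $(x,y,z)$ after that moment. Thus the stack is $xy$ after $u$, and each $v_i$ takes it to $xyz$, which is then folded back to $xy$. We claim that
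\[
\text{(a)}\ \ u\equiv xy,\qquad\quad
\text{(b)}\ \ yv_i\equiv y,\qquad\quad
\text{(c)}\ \ v_iy\equiv v_i .
\]
This suffices, because by (a) and (c), and then by (b),
\[
w\in W\iff xy\,(v_1y)(v_2y)\cdots=x\,(yv_1)(yv_2)\cdots\in W\iff xy^\omega\in W .
\]

Every fold replaces a factor $y'z'$ of the stack by the equivalent factor $y'$, which gives~(a). While $v_i$ is read these factors lie above $x$, which gives~(b).

For (c), let $v$ be the part of $v_i$ read so far, and let $s$ be the top part of the stack formed by the surviving letters of $v$. We show that \emph{$v$ is always equivalent to a word ending in $s$}. This is true after the first push, and pushes preserve it. Let a fold $(x',y',z')$ change $s$ into $s'$. If $s'$ is empty there is nothing to prove. Otherwise $s=s'z'$, and both $s'$ and $y'$ are suffixes of the new stack. If $y'$ is a suffix of $s'$, then $s\equiv s'$, since $y'z'\equiv y'$. If $s'$ is a suffix of $y'$, then $s\equiv s'y'$, since $z'\equiv y'$. In both cases $s$, and hence $v$, is equivalent to a word ending in $s'$.

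Just before the last fold of $v_i$, the word $s$ ends in $z$, because the stack had height $|xy|$ when $v_i$ began. So $v_i\equiv rz$ for some $r\in\Delta^*$. As $zy\equiv yz\equiv z$, we get $v_iy\equiv rzy\equiv rz\equiv v_i$.
\end{proof}

Call a strategy in a letter game \emph{finite} if it is implemented with a finite set of memories, as follows. The memory at the start of a round determines the current state and how the player behaves in that round. Together with the course of the round, it also determines the next memory.

\begin{lemma}\label{lem:finite}
In the letter game of $P$, one of the two players has a finite winning strategy.
\end{lemma}

\begin{proof}
Let $\Delta=\Sigma\times Q$. The \emph{record} of a play lists, for each completed round, the letter picked and the state reached. Let $W\subseteq\Delta^\omega$ consist of the sequences whose first component is outside $L_P$ or whose second is in $\Acc_P$. Thus $P$ wins a play exactly if its record is in $W$. Comparing first components by $\approx$ and second components by $\sim$ gives a congruence $\equiv$ for $W$, and equivalent records end in the same state.

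The \emph{short game} is the letter game, stopped as soon as some fold applies to the record. For each such record fix one fold $(x,y,z)$ that applies to it. Declare $P$ the winner if $xy^\omega\in W$, and the opponent otherwise. The short game has bounded length. Indeed, color each pair of cut points of a record by the class of the factor between them. A long enough record has a monochromatic triangle, which yields a fold that applies to one of its prefixes. By backward induction, some player $Z$ therefore has a winning strategy $\sigma$ in the short game that depends only on the record and on the current letter and subformula.

Let $S$ be the finite set of records at which a round begins in some short play of $\sigma$. In the letter game, $Z$ uses a stack from $S$ as memory, starting with the empty one. With stack $s$, the player plays a round as $\sigma$ does from the record $s$, and pushes the resulting pair. If the short game would now stop, $Z$ applies the fixed fold $(x,y,z)$. The new stack $xy$ is in $S$, being an earlier record of the same short play. It also ends in the current state, since $y\equiv z$. This defines a finite strategy.

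As $\sigma$ wins the short game, $xy^\omega$ is winning for $Z$ for every fold $(x,y,z)$ that is applied. By Lemma~\ref{lem:fold}, so is the record of the infinite play.
\end{proof}

It remains to read the opponent's strategy as an arena, as in~\cite[Lemma~14]{BL19}. We let an edge stand for a whole round, so the shape of the transition conditions plays no role.

\begin{lemma}\label{lem:test}
If $\A$ is good for all test arenas, then it is compliant with the letter games.
\end{lemma}

\begin{proof}
Suppose that $P$ does not win the letter game of $P$. By Lemma~\ref{lem:finite}, the opponent $O$ wins it with a finite strategy $\tau$. So every play of $\tau$ has its word in $L_P$ and its run outside $\Acc_P$.

Let $G$ be the test arena whose vertices are the reachable memories of $\tau$, all owned by $O$, with the initial memory as root. Label $s$ by the letter that $\tau$ picks at $s$. Draw an edge from $s$ to $s'$ if some round that agrees with $\tau$ changes the memory from $s$ to $s'$.

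Every play of $G$ is the memory sequence of a play of $\tau$, and so spells a word of $L_P$. Hence $P$ wins $G$. In $G\times\A$, let $O$ resolve each transition condition as $\tau$ does with the current vertex as memory, and then move to the updated memory. The run is that of a play of $\tau$, so it lies outside $\Acc_P$. Hence $O$ wins $G\times\A$, and $\A$ is not good for $G$.
\end{proof}

\section{Conclusions}

\Subject{One finite game for each player}
The five definitions all come down to who wins two games of bounded length. If each player wins their own, folding gives resolvers, and these have finite memory, which recovers~\cite[Corollary~10]{BL19}. Otherwise folding gives one finite graph, which refutes composition whether it is read as a game, as a tree, or as an automaton over one letter.

\Subject{Size of the witnesses}
The theorem makes no claim about sizes, and we have not tried to keep them small. The bounds that come from Lemma~\ref{lem:congruence} and Ramsey's theorem are much larger than those obtained through determinization. For questions of succinctness and complexity, constructions such as those of~\cite{BL19,BKLS20} remain the right tools.

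\end{document}
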